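\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\newtheorem*{thrm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}\newcommand{\id}{\mathrm{id}}\newcommand{\Aff}{\mathrm{Aff}}\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{center}
{\bf\Large Holomorphic maps from rational homogeneous\\ spaces onto normal projective varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The smooth images of rational homogeneous spaces of simple groups were determined by Lazarsfeld, Hwang--Mok and Lau.
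\begin{thm}\cite{la}\cite{hm}\cite{lau}\label{old}
Let $G$ be simple, let $Q\subset G$ be parabolic, and let $f:G/Q\to X$ be a finite map onto a projective manifold. Then $f$ is an isomorphism or $X$ is a projective space.
\end{thm}
We remove both the smoothness of $X$ and the simplicity of $G$. The normal projective images of rational homogeneous spaces are exactly the finite quotients of products of a rational homogeneous space with weighted projective spaces, and the maps decompose accordingly. Up to an \'etale cover of the source, a similar description holds for every homogeneous projective manifold.
\end{abstract}

\section*{1. Main statement}

(1.1) We work over $\C$. Theorem \ref{old} is due to Lazarsfeld \cite{la} for $\PP^n$, to Hwang and Mok \cite{hm} for Picard number 1, and to Lau \cite{lau} in general. A description of the smooth images for semisimple $G$ is announced at the end of \cite{lau}. For singular targets, the closest result is that of Liu \cite[Theorem 1.7]{liu}: a normal image of $\PP^n$ is a finite quotient of a weighted projective space. Its proof works at the vertex of the affine cone, and depends on the smoothness of the cone over $\PP^n$.

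We treat all rational homogeneous spaces and all normal targets. Weighted projective spaces are denoted by $\PP(\mathbf w)$.

\begin{thrm}
Let $G$ be a connected semisimple complex Lie group, $Q\subset G$ a parabolic subgroup, and $f:G/Q\to X$ a surjective holomorphic map onto a normal projective variety. Then $\Gamma=\pi_1(X_\reg)$ is finite and $f$ is a composition
$$G/Q\xrightarrow{\ \rho\ }G/Q'=S_0\times\prod_{a=1}^kS_a\xrightarrow{\ \id\times\prod f_a\ }S_0\times\prod_{a=1}^k\PP(\mathbf w_a)\xrightarrow{\ q\ }X$$
with the following properties.
\begin{enumerate}
\item $\rho$ is the projection given by a parabolic subgroup $Q'\supset Q$, and $S_0,\dots,S_k$ are rational homogeneous spaces. Here $k\ge0$, and $S_0$ may be a point.
\item Each $f_a:S_a\to\PP(\mathbf w_a)$ is finite and surjective.
\item $q$ is the quotient by an action of $\Gamma$ which is free in codimension one.
\end{enumerate}
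\end{thrm}

Every projective variety of dimension $n$ maps finitely onto $\PP^n$, and hence onto every $\PP(\mathbf w)$ of dimension $n$. So every quotient in the theorem occurs. For simple groups we get the following dichotomy.

\begin{cor}\label{simple}
Suppose that $G$ is simple and $f$ is finite. Then either $f$ is the quotient by a finite group acting freely in codimension one, or $X$ is the quotient of a weighted projective space by such a group.
\end{cor}

If $X$ is smooth, then $\Gamma$ is trivial because $X$ is unirational, and each $\PP(\mathbf w_a)$ is smooth, hence a projective space. This recovers Theorem \ref{old}, which is not used in our proof.

We prove a more general statement. A finite surjective map of normal varieties is called \emph{quasi-\'etale} if it is unramified in codimension one.

\begin{thm}\label{general}
Let $f:S\to X$ be a finite map from a homogeneous projective manifold onto a normal projective variety. There is a commutative diagram
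$$\begin{CD}
S_0\times\prod_{a=1}^kS_a@>{\id\times\prod f_a}>>S_0\times\prod_{a=1}^k\PP(\mathbf w_a)\\
@VVV @VVqV\\
S@>f>>X
\end{CD}$$
in which $S_0,\dots,S_k$ are homogeneous projective manifolds, the $f_a$ are finite and surjective, the left arrow is finite \'etale, and $q$ is quasi-\'etale.
\end{thm}

When $S$ is an abelian variety, the smooth images were described by Demailly, Hwang and Peternell \cite{dhp}, and Fano images with quotient singularities are studied in \cite{liu2}. We claim no priority for that case.\\

(1.2) The arguments of \cite{la}, \cite{hm} and \cite{lau} use minimal rational curves through a general point of $X$. In our situation $X$ is an orbifold, by Theorem \ref{local} below. Following Li and Zhou \cite{lz}, we use rational curves with at most one orbifold point. Those of least degree form a proper family, but a priori they could all lie in the branch locus. The first step is therefore to show that \emph{every} such curve is free (Proposition \ref{free}). This follows from an estimate in the spirit of the \L ojasiewicz gradient inequality.

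If the tangent bundle is ample on all curves of the family, then Mori's method \cite{mo}, adapted to orbifolds in \cite{lz}, produces a weighted projective space. Otherwise the family gives a coisotropic subvariety of the cotangent bundle with compact leaves. This subvariety is a version of the total dual variety of minimal rational tangents of \cite{hr}; compare also the loci of rational curves in symplectic manifolds in \cite{cms}. Its pull-back to $T^*S$ is invariant under the group, which is a symplectic form of the invariance theorem in \cite{hm}. In Section 5 we show that this is incompatible with ramification when all nonzero effective divisors on $X$ are ample.

Sections 3 and 4 reduce the problem to that case. As in \cite{lau}, we use fibrations induced on $X$ and local deck transformations of $f$. We obtain the complementary fibrations by linear algebra on the nef cone.\\

(1.3) By \cite{br}, a homogeneous projective manifold has the form $S=A\times G/Q$ with $A$ an abelian variety. The group $\widehat G=A\times G$ acts transitively on $S$, with connected isotropy group $Q$. A \emph{canonical projection} is a map $S\to A/A'\times G/Q'$, where $A'$ is an abelian subvariety and $Q'\supset Q$. By Blanchard's lemma \cite[Proposition I.1]{bl}, the Stein factorization of a morphism from $S$ is a canonical projection followed by a finite map.

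From now on, $f:S\to X$ is therefore a finite map of degree $d$ onto a normal projective variety of dimension $n\ge1$. We use the following theorem, proved independently by Liu and Xu in recent preprints.

\begin{thm}\cite[Theorem 1.1]{liu}\cite{xu}\label{local}
A normal complex variety which is the image of a smooth variety under a finite surjective morphism has only quotient singularities.
\end{thm}

This theorem is not needed if $X$ is assumed to have quotient singularities, since that property passes to quasi-\'etale covers and to direct factors.

\section*{2. Rational curves on the target orbifold}

(2.1) By Theorem \ref{local} and \cite[Proposition 2.8]{vi}, $X$ is the coarse space of a smooth proper Deligne--Mumford stack $\cX$ which coincides with $X$ over $X_\reg$. Let $U\to\cX$ be an \'etale chart. The normalization $W$ of $S\times_XU$ is \'etale over $S$ by purity of the branch locus, and it is finite and flat of degree $d$ over $U$. So $f$ lifts to a finite flat map $S\to\cX$, which we also call $f$.

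Let $M$ be the total space of $f^*T^*\cX$. We have maps
$$T^*S\xleftarrow{\ \kappa\ }M\xrightarrow{\ \nu\ }T^*\cX,$$
where $\kappa$ is the transpose of $df$, and $\nu$ is finite and flat of degree $d$. A vector field $v$ on an open subset of $S$ defines a fiberwise linear function $h_v$ on its cotangent bundle. For $v\in H^0(S,TS)$, let $\Psi_v$ be the norm of $h_v\circ\kappa$ under $\nu$. It is a regular function on $T^*\cX$, homogeneous of degree $d$ on the fibers.

\begin{lem}\label{mult}
Let $U$ be a chart, $x\in U$ and $0\ne\xi\in T_x^*U$. Let $\ell(\xi)$ be the least multiplicity at $\xi$ of the functions $\Psi_v$. Then $\ell(\xi)<d$. Moreover, for every $v$, the term of degree $\ell=\ell(\xi)$ in the expansion of $\Psi_v$ at $\xi$ lies in the subspace $\Sym^\ell T_x^*U$ of $\Sym^\ell T^*_\xi(T^*U)$.
\end{lem}

\begin{proof}
Take coordinates centered at $x$, and regard covectors as forms with constant coefficients. Fix $w\in\C^n$ with $\xi(w)\ne0$. The fiber of $W\to U$ over $tw$, counted with multiplicities, consists of points $\gamma_1(t),\dots,\gamma_d(t)$ which are holomorphic in some root of $t$. Thus $\gamma_j'(t)$ has order greater than $-1$ in $t$. Since
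$$\langle f^*\xi,\gamma_j'(t)\rangle=\xi(w)\ne0,$$
the covector $f^*\xi$ at $\gamma_j(t)$ has leading term $t^{\epsilon_j}\theta_j$, with $0\le\epsilon_j<1$ and $0\neq\theta_j\in T^*_{\gamma_j(0)}W$. Because $\epsilon_j<1$, replacing $\xi$ by $\xi+t\eta$ does not change this leading term. So for all $v$ and all covectors $\eta$,
$$\Psi_v(tw,\xi+t\eta)=t^{\epsilon(w)}\prod_{j=1}^d\theta_j(v)+\text{higher terms},\qquad\epsilon(w)=\sum_j\epsilon_j<d.$$
The product is independent of $\eta$. It is nonzero for general $v$, because $TS$ is globally generated. As the vectors $w$ with $\xi(w)\ne0$ are dense, we get $\ell(\xi)=\min_w\epsilon(w)$, and the term of this degree is independent of $\eta$.
\end{proof}

\begin{prop}\label{free}
For every morphism $\phi:\PP^1\to\cX$, the bundle $\phi^*T\cX$ is a sum of line bundles of non-negative degrees.
\end{prop}

\begin{proof}
Split $\phi^*T^*\cX$ into line bundles, and let $L$ be a summand of the largest degree $\mu$. It defines a lift $\tilde\phi$ of $\phi$ to the bundle $\mathcal P$ of lines in $T^*\cX$. Regard $\Psi_v$ as a section of $\cO_{\mathcal P}(d)$.

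Let $\ell$ be the least multiplicity of $\Psi_v$ at $\tilde\phi(c)$, over all $v$ and all $c\in\PP^1$, and choose $v$ attaining it. The $\ell$-jet of $\Psi_v$ along $\tilde\phi$ is a nonzero section of $\Sym^\ell\tilde\phi^*T^*\mathcal P\otimes L^{-d}$. By Lemma \ref{mult}, we have $\ell<d$, and at each point this section either vanishes or lies in the subbundle $\Sym^\ell\phi^*T^*\cX\otimes L^{-d}$. We obtain a nonzero map $L^d\to\Sym^\ell\phi^*T^*\cX$. Hence $d\mu\le\ell\mu$, and so $\mu\le0$.
\end{proof}

(2.2) For $m\ge1$, let $\cC_m$ be the weighted projective stack with weights $(1,m)$. It consists of the affine line with coordinate $t$ and a point $\infty$ with isotropy group $\mu_m$. A uniformizing coordinate $u$ at $\infty$ is given by $t=u^{-m}$. The group $\Aff$ of affine transformations of $t$ acts on $\cC_m$. Every vector bundle on $\cC_m$ is a sum of line bundles $\cO(a)$ \cite{mt}. Here $\cO(-1)$ is the ideal of $\infty$, and the direct image of $\cO(a)$ on $\PP^1$ has degree $\lfloor a/m\rfloor$.

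A \emph{teardrop} is a non-constant representable morphism $\phi:\cC_m\to\cX$, for some $m\ge1$. Its degree is that of the induced map $\bar\phi:\PP^1\to X$, for a fixed embedding $X\subset\PP^N$. Applying Proposition \ref{free} to a finite cover $\PP^1\to\cC_m$ gives
$$\phi^*T\cX=\cO(a_1)\oplus\dots\oplus\cO(a_n),\qquad a_i\ge0.\eqno{(1)}$$
We call $\phi$ \emph{ample} if all $a_i$ are positive.

For the rest of this section, assume that a teardrop exists. Let $\delta$ be the least degree of a teardrop, over all $m$. Fix $m$ and a connected component $\cH$ of the stack of teardrops $\cC_m\to\cX$ of degree $\delta$ (see \cite{ol}). By (1), $H^1(\phi^*T\cX)=0$. So $\cH$ is smooth and irreducible, with tangent space $H^0(\phi^*T\cX)$ at $\phi$.

Evaluation at $0$ and $\infty$ gives
$$e=(e_0,e_\infty):\cH\to\cX\times\cI,$$
where $\cI$ is a component of the inertia stack of $\cX$. The stack $\cI$ is smooth, and its tangent space at $e_\infty(\phi)$ is the $\mu_m$-invariant part of $(\phi^*T\cX)_\infty$ (see \cite[Section 3]{agv}). The differential $de_\phi$ evaluates sections at $0$ and $\infty$. This evaluation is surjective for a summand $\cO(a)$ with $a>0$, and has diagonal image for a trivial summand. Hence
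$$(\operatorname{Im}de_\phi)^\perp=\{(\xi(0),-\xi(\infty)):\xi\in H^0(\cC_m,\phi^*T^*\cX)\}.\eqno{(2)}$$
In particular, $de_\phi$ is surjective exactly when $\phi$ is ample.

Let $\cH^*\subset\cH$ be the open set where $\bar\phi(0)\ne\bar\phi(\infty)$. It meets every $\Aff$-orbit.

\begin{lem}\label{bb}
The quotient $\cK=[\cH/\Aff]$ is a proper Deligne--Mumford stack. Each fiber of $e|_{\cH^*}$ is a finite union of orbits of the scaling group $\C^*\subset\Aff$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4.1]{av}, the twisted stable maps to $\cX$ of genus $0$ and degree $\delta$ with one marking form a proper Deligne--Mumford stack, quasi-finite over the stack of stable maps to $X$. The source of such a map has isotropy only at the marking and the nodes.

Suppose that a source is reducible, and root its dual tree at the marked component. An end component other than the root has just one special point. It is not contracted, by stability, so it is a teardrop and has degree $\delta$. There is thus only one such end, and the tree is a chain. The root is then contracted and has only two special points, contrary to stability. So all sources are irreducible, and $\cK$ is a connected component of this proper stack.

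The stack $[\cH/\C^*]$ is the complement of the marking in the universal coarse curve over $\cK$. For $x\ne y$ in $X$, the locus in $[\cH/\C^*]$ where $\bar\phi(0)=x$ and $\bar\phi(\infty)=y$ is closed in the universal curve, hence proper. On this locus write $\bar\phi(t)=[\sum_{j=0}^\delta p_jt^j]$ with $p_j\in\C^{N+1}$. Rescaling $t$ and the vector, we can make $p_0$ and $p_\delta$ equal to fixed lifts of $x$ and $y$. The other coefficients define a morphism to the affine variety $\C^{(N+1)(\delta-1)}/\mu_\delta$, whose image must be finite. So only finitely many $\bar\phi$ occur up to scaling, and each has finitely many lifts.
\end{proof}

(2.3) The next proposition follows the method of \cite{mo} and \cite[Theorem 1.3]{lz}. We give a proof because our hypothesis is weaker than ampleness of $T\cX$.

\begin{prop}\label{ample}
If every $\phi\in\cH$ is ample, there is a quasi-\'etale map $\PP(\mathbf w)\to X$.
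\end{prop}

\begin{proof}
If $n=1$, then $X=\PP^1$. Assume $n\ge2$, and let $\cM$ be a connected component of a nonempty fiber $\cH\times_\cI\{y\}$. Choose a chart centered at the point underlying $y$, with coordinates $z_i$ on which $\mu_m$ acts with weights $b_i\in\{1,\dots,m\}$. A point of $\cM$ is a teardrop together with an equivariant lift of its germ at $\infty$ to this chart:
$$z_i=c_iu^{b_i}+O(u^{b_i+m}).$$
These objects have no automorphisms, so $\cM$ is a smooth algebraic space. The coefficients $c_i$ define a map $c:\cM\to\C^n$.

The translations $t\mapsto t+\tau$ and the scalings $u\mapsto\lambda u$ give an action of $\C\rtimes\C^*$ on $\cM$. The quotient stack is a component of a fiber of the evaluation map from $\cK$ to the rigidified inertia stack \cite{agv}. It is therefore a proper Deligne--Mumford stack. The map $c$ is invariant under translations, and is $\C^*$-equivariant with weights $b_i$.

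The tangent space of $\cM$ at $\phi$ is $H^0(\PP^1,E)$, where $E$ is the direct image of $\phi^*T\cX\otimes\cO(-1)$. This bundle is globally generated, since all $a_i\ge1$. Near $\infty$ it has the frame $u^{b_i}\partial/\partial z_i$. So the differentials of $e_0$ and $c$ are the evaluation maps of $E$ at $0$ and $\infty$, and both maps are smooth on $\cM$. Lemma \ref{bb} now gives $\dim\cM=n+1$. The fibers of $c$ are thus curves. Since $c^{-1}(0)$ is a union of two-dimensional orbits, it is empty.

The translations act freely, since their stabilizers are finite. The induced map $\cM/\C\to\C^n\setminus\{0\}$ is \'etale. It is also proper, being a base change of a map between the proper quotient stacks by $\C^*$. As $\C^n\setminus\{0\}$ is simply connected, it is an isomorphism.

Two local $\C^*$-equivariant sections of $c$ differ by a translation $\tau(c)$ which is weighted homogeneous of degree $m$. On the weighted projective stack with weights $b_1,\dots,b_n$ we have $H^1(\cO(m))=0$, because $m>0$. So there is a global equivariant section $c\mapsto\phi_c$. Thus
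$$\cM\cong\C\times(\C^n\setminus\{0\}),\qquad e_0(\tau,c)=\phi_c(\tau),$$
and $\C^*$ acts with weights $\mathbf w=(m,b_1,\dots,b_n)$.

It follows that $e_0$ induces a map $q:\PP(\mathbf w)\setminus\{[1:0:\dots:0]\}\to X$. As $\tau\to\infty$, the point $\bar\phi_c(\tau)$ tends to the image of $y$, uniformly for $|c|=1$. By normality, $q$ extends to $\PP(\mathbf w)$. It is dominant, hence finite, as $\PP(\mathbf w)$ has Picard number 1. It is unramified in codimension one, because the composite $\cM\to\PP(\mathbf w)\to X$ is smooth over $X_\reg$.
\end{proof}

(2.4) A subvariety $Z$ of a symplectic manifold is \emph{coisotropic} if $(T_zZ)^\perp\subset T_zZ$ at its smooth points. The subspaces $(T_zZ)^\perp$ then form the characteristic foliation, whose rank is the codimension of $Z$. We say that $Z$ \emph{has compact leaves} if the Zariski closure of the leaf through a general point is compact and has the same dimension as the leaf. The same terms apply in $T^*\cX$.

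\begin{prop}\label{nonample}
If some $\phi\in\cH$ is not ample, there is an irreducible closed coisotropic subvariety $Z\subset T^*\cX$ with compact leaves, such that $Z$ dominates $\cX$ and $n<\dim Z<2n$.
\end{prop}

\begin{proof}
We first find an irreducible $\Aff$-invariant closed set $J\subset\cH$ such that $\Theta=\overline{e(J)}$ differs from $\cX\times\cI$ and
$$\operatorname{Im}de_\phi=T_{e(\phi)}\Theta\quad\text{for general }\phi\in J.\eqno{(3)}$$
If $e$ is not dominant, take $J=\cH$. If $e$ is dominant, then $\dim\cH=\dim(\cX\times\cI)+1$ by Lemma \ref{bb}. The generator of the scaling group is a nowhere vanishing vector field in $\ker de$. Modulo this field, $de$ is a map between bundles of equal rank. So the non-ample teardrops form a nonempty $\Aff$-invariant divisor. Let $J$ be one of its components. Then $\Theta$ is a hypersurface by Lemma \ref{bb}. For general $\phi\in J$, the image of $de_\phi$ is a proper subspace containing $T_{e(\phi)}\Theta$, which gives (3).

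Let $\Lambda\subset T^*\cX\times T^*\cI$ be the conormal bundle of a sufficiently small dense open subset of $\Theta$. It is Lagrangian. Let $\alpha$ and $\beta$ be its two projections, and put $Z=\overline{\alpha(\Lambda)}$. By (2) and (3), each point of $\Lambda$ has the form $(\xi(0),-\xi(\infty))$ with $\phi\in J$ and $\xi\in H^0(\phi^*T^*\cX)$.

Fix a Hermitian metric on $T^*\cX$. By (1), a nonzero section $\xi$ vanishes nowhere. The pairs $(\phi,[\xi])$ modulo $\Aff$ form a stack which is proper over $\cK$, so the continuous function $\max|\xi|/\min|\xi|$ is bounded on it. Hence there is a constant $C$ with
$$C^{-1}|\beta|\le|\alpha|\le C|\beta|\quad\text{on }\Lambda.\eqno{(4)}$$
If $\Theta$ did not dominate $\cX$, then $\Lambda$ would contain a point with $\alpha\ne0$ and $\beta=0$, contrary to (4). So $Z$ dominates $\cX$. It is invariant under scaling of covectors. It is not the zero section, by (4) and $\Theta\ne\cX\times\cI$. Thus $\dim Z>n$.

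At a general point of $\Lambda$ we have $TZ=d\alpha(T\Lambda)$. Since $T\Lambda$ is Lagrangian,
$$(TZ)^\perp=\{w:(w,0)\in T\Lambda\}=d\alpha(\ker d\beta)\subset TZ.$$
So $Z$ is coisotropic, and $\alpha$ maps the general fibers of $\beta$ locally onto its leaves. The images of these fibers are constructible, and they are bounded by (4). Therefore $Z$ has compact leaves. Finally, since $J$ is invariant under translations, $\tau\mapsto(\xi(\tau),-\xi(\infty))$ is a non-constant arc in a fiber of $\beta$ for small $\tau$. So the leaves have positive dimension, and $\dim Z<2n$.
\end{proof}

\section*{3. Homogeneous manifolds and nef classes on them}

(3.1) We recall some standard facts about $S=A\times G/Q$. For the abelian factor, see \cite{mu}. Let $\mathfrak a$ and $\mathfrak q$ be the Lie algebras of $A$ and $Q$.

A $\widehat G$-invariant integrable distribution on $S$ corresponds to a subalgebra containing $\mathfrak q$. Decomposing it under a Cartan subalgebra in $\mathfrak q$, we see that it is the direct sum of a subspace of $\mathfrak a$ and a parabolic subalgebra. So the Zariski closures of its leaves are the fibers of a canonical projection.

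The space of numerical divisor classes is $N^1(S)_\R=N^1(A)_\R\oplus\R^l$, where the Schubert divisors form the basis of $\R^l$. We regard a class as a Hermitian form on $V=\mathfrak a\oplus\C^l$: it is the direct sum of the usual form on $\mathfrak a$ and a diagonal form on $\C^l$. The class is nef if and only if the form is positive semidefinite, and ample if and only if it is positive definite. Effective divisors are semiample. A rational nef class has an effective multiple, and is the pull-back of an ample class under a canonical projection determined by the kernel of the form.

Fix an ample class $H$ pulled back from $X$, and use it to identify forms with self-adjoint operators on $V$. Then $H$ is the identity operator. The space $N^1(A)_\Q$ becomes the set of Rosati-symmetric elements of $\operatorname{End}(A)\otimes\Q$. Hence a real polynomial in a class is a class, and a rational polynomial in a rational class is rational. The degree $\deg x=x\cdot H^{n-1}$ is a linear combination, with positive coefficients, of the trace of $x$ on $\mathfrak a$ and its diagonal entries on $\C^l$.\\

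(3.2) The norm sends Cartier divisors on $S$ to Cartier divisors on $X$, and preserves effectivity and algebraic equivalence. In particular $X$ is $\Q$-factorial. The operator $\Pi=d^{-1}f^*f_*$ is a projection of $N^1(S)_\R$ onto
$$N_X=f^*N^1(X)_\R.$$
It preserves the degree and the nef cone. The next lemma is an elementary instance of the principle that the range of a faithful positive unital projection is closed under functional calculus \cite{es}.

\begin{lem}\label{proj}
Let $x\in N_X$ be a rational nef class. Then the orthogonal projector $\bar x$ onto $(\ker x)^\perp$ is a rational class in $N_X$.
\end{lem}

\begin{proof}
The projector $\bar x$ is a rational polynomial in $x$, so it is a rational class. For $y\in N_X$, let $y_+$ be its positive part as an operator. This is a polynomial in $y$, hence a class. The class $z=\Pi y_+$ satisfies $z\ge0$, $z\ge y$ and $\deg z=\deg y_+$.

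Diagonalize $y$ in an orthonormal basis consisting of vectors of $\mathfrak a$ and of the coordinate axes of $\C^l$. Then $z_{ii}\ge\max(y_{ii},0)$, and the equality of degrees forces equality for all $i$. A semidefinite matrix with a zero diagonal entry vanishes on the corresponding row. Apply this to $z$ when $y_{ii}\le0$, and to $z-y$ when $y_{ii}>0$. We get $z=y_+$, so $y_+\in N_X$. Finally, $\bar x=\epsilon^{-1}\bigl(x-(x-\epsilon H)_+\bigr)$ for small $\epsilon>0$.
\end{proof}

\section*{4. Reflections and induced fibrations on the target}

(4.1) Let $R\subset S$ be a prime divisor along which $f$ has ramification index $\iota\ge2$. At the points $r$ of a dense open subset $R^\circ\subset R$, the variety $X$ is smooth at $f(r)$, and $f=(z_1^\iota,z_2,\dots,z_n)$ in suitable analytic coordinates. The germ $\sigma$ which multiplies $z_1$ by a primitive $\iota$-th root of unity satisfies $f\circ\sigma=f$. We call these germs, for all $R$ and all $r\in R^\circ$, the \emph{reflections} of $f$. The eigenspaces of $d\sigma_r$ are $T_rR$ and the line $\ker df_r$.

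We call $f$ \emph{primitive} if it does not factor through a quasi-\'etale cover of $X$ of degree greater than 1.

\begin{lem}\label{descent}
Let $f$ be primitive. A rational map from $S$ which is invariant under all reflections factors through $f$. If it is a morphism, so is the induced map from $X$.
\end{lem}

\begin{proof}
Let $X'$ be the normalization of $X$ in the field of rational functions on $S$ invariant under all reflections. Along each $R$, the map $S\to X'$ has ramification index at least that of $f$. Since ramification indices are multiplicative, $X'\to X$ is quasi-\'etale, so $X'=X$. If the given map is a morphism, then the graph of the induced map is the image of $S$. It is finite and birational over the normal variety $X$, hence isomorphic to $X$.
\end{proof}

(4.2) A \emph{cover} of $f$ is a map $\tilde S\to\tilde X$ lying over $f$, where $\tilde S\to S$ is a connected finite \'etale cover and $\tilde X\to X$ is quasi-\'etale. Then $\tilde S=\tilde A\times G/Q$ for an isogeny $\tilde A\to A$, so the space $V$ is unchanged.

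We call $f$ \emph{elementary} if it is primitive, it is ramified along some divisor, and every nonzero effective divisor on $X$ is ample.

\begin{prop}\label{split}
Some cover of $f$ is a product $\id_{S_0}\times f_1\times\dots\times f_k$, where $S_0,\dots,S_k$ are homogeneous and each $f_a:S_a\to X_a$ is elementary.
\end{prop}

\begin{proof}
\emph{Step 1: the fibrations.} Consider decompositions $H=H_1+\dots+H_K$ into nonzero, mutually orthogonal projectors which are rational classes in $N_X$. They pull back to covers, and $K\le\dim V$. Replace $f$ by a cover having a decomposition with $K$ maximal among all covers. Let $\pi_a:S\to S_a$ be the canonical projection defined by $H_a$.

The projectors $H_a$ partition the Schubert divisors. They also define abelian subvarieties $A_a\subset A$ such that $\prod A_a\to A$ is an isogeny. Replace $A$ by $\prod A_a$, and then $X$ by a quasi-\'etale cover of maximal degree through which $f$ factors. Now $f$ is primitive, $K$ is still maximal, and $S\to\prod_aS_a$ is an embedding. Moreover:
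\begin{quote}
$(*)$ A nonzero rational nef class on $S_a$ whose pull-back $x$ lies in $N_X$ is ample.
\end{quote}
Otherwise, by Lemma \ref{proj}, we could split $H_a$ as $\bar x+(H_a-\bar x)$.

Take an effective divisor $E$ whose class is a positive multiple of $H_a$. Then $f^*f_*E$ is effective and numerically equivalent to $dE$. It is semiample, so $f_*E$ is semiample, as one sees by taking norms of sections. We get a map $\psi_a:X\to X_a$ with connected fibers onto a normal variety, and a finite map $f_a:S_a\to X_a$, such that
$$\psi_a\circ f=f_a\circ\pi_a.$$
By $(*)$, every nonzero effective divisor on $X_a$ is ample.

\emph{Step 2: each reflection moves exactly one factor.} Let $\sigma$ be a reflection along $R$. We have $f_a\pi_a\sigma=f_a\pi_a$, where $f_a$ is finite and $\pi_a$ is a submersion. So $\pi_a\sigma=\sigma_a\pi_a$ for a germ of automorphism $\sigma_a$ of $S_a$.

If $\pi_a(R)=S_a$, then $\sigma_a=\id$, because $\sigma$ fixes $R$ pointwise. Otherwise $R$ is pulled back from $S_a$, and the kernel of its class contains $\ker H_a$. This cannot happen for two indices $a\ne b$, since $\ker H_a+\ker H_b=V$. As $S$ embeds in $\prod S_a$, we have $\sigma_a\ne\id$ for exactly one $a$. We call this index the type of $\sigma$. Renumber so that the types which occur are $1,\dots,k$.

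\emph{Step 3: the source splits.} Fix $a\le k$, and let $S^a$ be the image of $S$ in $\prod_{b\ne a}S_b$. The family $S\subset S_a\times S^a$ defines a $\widehat G$-equivariant morphism
$$\Phi:S_a\to\operatorname{Hilb}(S^a),\qquad\Phi(x)=\{y:(x,y)\in S\}.$$
A reflection of type $a$ has the form $(x,y)\mapsto(\sigma_ax,y)$. So the irreducible varieties $\Phi(x)$ and $\Phi(\sigma_ax)$ share a nonempty analytic open subset, and they coincide. Reflections of other types do not move $x$. By Lemma \ref{descent}, $\Phi\pi_a$ factors through $f$, so $\Phi$ is constant or finite by $(*)$.

A finite equivariant map from $S_a$ is an immersion. This is incompatible with $\Phi\sigma_a=\Phi$ for a reflection of type $a$. So $\Phi$ is constant and $S=S_a\times S^a$. Consequently $S=S_0\times S_1\times\dots\times S_k$, where $S_0$ is the image of $S$ in $\prod_{b>k}S_b$.

\emph{Step 4: the target splits.} By Lemma \ref{descent}, the projection $S\to S_0$ equals $\psi_0f$ for a morphism $\psi_0:X\to S_0$.

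Fix $1\le a\le k$ and $y\in S^a$, and consider the morphism $S\to X$ given by $(x,y')\mapsto f(x,y)$. It is invariant under all reflections. Indeed, for a reflection of type $a$, the identity $f(\sigma_ax,y)=f(x,y)$ holds for $y$ in an open set, hence for all $y$. So this morphism equals $g_yf$ for some $g_y:X\to X$. Since $f_a$ is finite, $g_y$ takes finitely many values on each fiber of $\psi_a$. These fibers are connected, so $g_y$ is constant on them. Thus $f(x,y)$ depends only on $f_a(x)$ and $y$.

Applying this for $a=1,\dots,k$, we see that $f$ is constant on the fibers of
$$\id\times f_1\times\dots\times f_k=(\psi_0,\dots,\psi_k)\circ f.$$
Hence $(\psi_0,\dots,\psi_k):X\to S_0\times\prod_{a\le k}X_a$ is bijective, and it is an isomorphism by normality. Each $f_a$ is primitive because $f$ is. It is ramified along a divisor because a reflection of type $a$ exists.
\end{proof}

\section*{5. Coisotropic subvarieties and integrable distributions}

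\begin{prop}\label{nocoiso}
If $f$ is elementary, there is no subvariety $Z\subset T^*\cX$ with the properties stated in Proposition \ref{nonample}.
\end{prop}

Suppose that $Z$ exists. We derive a contradiction in (5.3).\\

(5.1) Let $p:T^*S\to S$ be the projection. Let $Z_1,Z_2,\dots$ be the closures of the images under $\kappa$ of the irreducible components of $\nu^{-1}(Z)$. Each component dominates $Z$, since $\nu$ is finite and flat. Over a dense open subset of $X$, the map $\kappa$ is invertible and $\nu\kappa^{-1}$ is \'etale and symplectic. So each $Z_i$ is coisotropic, dominates $S$, and has the same dimension as $Z$.

Write $F_z$ for the Zariski closure of the leaf of $Z_i$ through $z$. Choose a sufficiently small dense open subset $Z_i^\circ\subset Z_i$, lying over the \'etale locus of $f$. For $z\in Z_i^\circ$, the variety $F_z$ is the image under $\kappa$ of a component of $\nu^{-1}(F)$, where $F$ is a compact leaf closure of $Z$. Thus
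$$F_z\text{ is compact},\qquad\dim F_z<n,\qquad F_z\subset\kappa(M).\eqno{(5)}$$

\begin{lem}\label{inv}
Each $Z_i$ is $\widehat G$-invariant, with irreducible fibers $Z_{i,s}\subset T_s^*S$. The annihilators $D_{i,s}\subset T_sS$ of these fibers form an invariant integrable distribution $D_i$. Let $\rho_i$ be the canonical projection whose fibers are the Zariski closures of its leaves. Then $p(F_z)$ contains a fiber of $\rho_i$ for each $z\in Z_i^\circ$. In particular $\rho_i$ is not constant.
\end{lem}

\begin{proof}
Let $v$ be a global vector field on $S$. The function $h_v$ is constant on the compact variety $F_z$, so $dh_v$ vanishes on $(T_zZ_i)^\perp$. Its Hamiltonian vector field is therefore tangent to $Z_i$. This field is the natural lift of $v$ to $T^*S$, so $Z_i$ is $\widehat G$-invariant. Its fibers are irreducible, because $Z_i$ is irreducible and the isotropy group $Q$ is connected.

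If $v,w$ are local sections of $D_i$, then $h_v$ and $h_w$ vanish on the coisotropic variety $Z_i$. So does their Poisson bracket $\pm h_{[v,w]}$, and hence $D_i$ is integrable. The Hamiltonian field of such an $h_v$ is tangent to the characteristic leaves and projects to $v$. So $p(F_z)$ contains the germ of the leaf of $D_i$ at $p(z)$, and therefore its Zariski closure. The last assertion follows from (5).
\end{proof}

(5.2) We now compare $D_i$ with the ramification of $f$.

\begin{lem}\label{dich}
Let $R$ be a prime divisor along which $f$ is ramified, and let $r\in R^\circ$.
\begin{enumerate}
\item If $p(F_z)$ meets $R$ for a Zariski dense set of $z\in Z_i^\circ$, then $\ker df_r\subset D_{i,r}$.
\item Otherwise $D_{i,r}\subset T_rR$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $z\in Z_i^\circ$ and that $p(F_z)$ meets $R$. As $p(F_z)\not\subset R$, it contains a curve having positive intersection number with $R$. So every translate of $p(F_z)$ meets $R$, and
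$$I=\{(g,z')\in\widehat G\times F_z:p(gz')\in R\}$$
maps onto $\widehat G$. The set $I$ is irreducible, being a bundle over $F_z\times R$ with fiber $Q$.

For general $g$ we have $gz\in Z_i^\circ$, so $gF_z=F_{gz}\subset\kappa(M)$ by (5). Every covector in $\kappa(M)$ annihilates $\ker df$. Hence $gz'$ annihilates $\ker df$ for general $(g,z')\in I$. Since $\ker df$ is a line bundle on $R^\circ$, this remains true whenever $p(gz')\in R^\circ$. Taking $z'=z$, we find that $\widehat Gz\cap T_r^*S$ annihilates $\ker df_r$.

In the first case, the union of these orbits $\widehat Gz$ is dense in $Z_i$. By invariance, it meets $Z_{i,r}$ in a dense subset. Thus $\ker df_r\subset D_{i,r}$.

In the second case, $R$ misses a fiber of $\rho_i$ by Lemma \ref{inv}. Being a prime divisor, $R$ is then a union of fibers of $\rho_i$, so $D_{i,r}\subset T_rR$.
\end{proof}

\begin{lem}\label{zero}
Every $D_i$ is zero.
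\end{lem}

\begin{proof}
Let $\sigma$ be a reflection at $r$. Since $f\sigma=f$, its cotangent lift preserves $\bigcup_iZ_i$ over a small connected $\sigma$-invariant neighborhood of $r$. The restrictions of the $Z_i$ to this neighborhood are irreducible by Lemma \ref{inv}, so they are permuted. Hence $\sigma_*D_i=D_j$ near $r$, for some $j$. In both cases of Lemma \ref{dich}, $d\sigma_r$ preserves $D_{i,r}$. So $D_{j,r}=D_{i,r}$, and $D_j=D_i$ by homogeneity.

The rational map $s\mapsto df(D_{i,s})$ to a Grassmann bundle of $TX_\reg$ is therefore invariant under all reflections. By Lemma \ref{descent}, $D_i$ is the pull-back of a distribution over a dense open set $X^\circ\subset X$ over which $f$ is \'etale.

Since $\rho_i$ is not constant, there is a prime divisor $E\subset S$ which is a union of fibers of $\rho_i$ and meets $f^{-1}(X^\circ)$. The distribution on $X^\circ$ is tangent to $f(E)$. So $D_i$ is tangent to every component of $f^{-1}(f(E))$, and each such component is a union of fibers of $\rho_i$. But $f(E)$ is ample, because $f$ is elementary. Therefore $\rho_i$ is finite, and $D_i=0$.
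\end{proof}

(5.3) \textit{Proof of Proposition \ref{nocoiso}.} Choose a prime divisor $R$ along which $f$ is ramified. A general leaf closure $F\subset Z$ is compact and of positive dimension. Its image in $X$ thus has positive dimension, and meets the ample divisor $f(R)$. So some component of $\nu^{-1}(F)$ has a point over $R$. This component maps onto $F$, since $\nu$ is finite and flat.

As $F$ varies, these components sweep out a set whose image is dense in $Z$. Hence the first case of Lemma \ref{dich} holds for some $i$. Then $D_i\ne0$, contradicting Lemma \ref{zero}.\hfill$\Box$

\section*{6. End of proof}

\begin{prop}\label{key}
If $f$ is elementary, there is a quasi-\'etale map $\PP(\mathbf w)\to X$.
\end{prop}

\begin{proof}
We first check that a teardrop exists. If $G/Q$ is not a point, any rational curve on $S$ gives one, with $m=1$. In general, $-f^*K_X$ is the sum of $-K_S$ and the ramification divisor, so it is linearly equivalent to a nonzero effective divisor. Pushing forward, we see that $-K_X$ is ample. Every Fano orbifold receives a teardrop, by \cite[Proposition 2.6]{lz}.

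By Propositions \ref{nonample} and \ref{nocoiso}, every member of $\cH$ is ample. Now apply Proposition \ref{ample}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{general}.} Take a cover of $f$ as in Proposition \ref{split}. Proposition \ref{key} gives quasi-\'etale maps $\PP(\mathbf w_a)\to X_a$. The normalization of a dominating component of $S_a\times_{X_a}\PP(\mathbf w_a)$ is quasi-\'etale over the manifold $S_a$. It is therefore \'etale over $S_a$ by purity, and it is again homogeneous. Replacing $S_a$ by this normalization gives the required diagram.\hfill$\Box$\\

\noindent\textit{Proof of Main Theorem.} By (1.3), $f$ factors through a finite map $G/Q'\to X$. Apply Theorem \ref{general} to this map. Since $G/Q'$ is simply connected, the left arrow of the diagram is an isomorphism, and all $S_a$ are rational homogeneous.

The smooth locus of a weighted projective space is simply connected, and hence so is that of $\tilde X=S_0\times\prod\PP(\mathbf w_a)$. By purity, $q$ is \'etale over $X_\reg$. The complement of $q^{-1}(X_\reg)$ in $\tilde X_\reg$ has codimension at least two. So $q^{-1}(X_\reg)\to X_\reg$ is the universal covering, and $\Gamma$ is finite. Its action extends to $\tilde X$, which is the normalization of $X$ in the corresponding Galois extension. Thus $X=\tilde X/\Gamma$, and the action is free in codimension one.\hfill$\Box$\\

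\noindent\textit{Proof of Corollary \ref{simple}.} The projections of $G/Q$ to the factors $S_a$ are canonical, and correspond to a partition of the simple roots defining $Q$. The dimension of $S_a$ is the number of positive roots involving a simple root of the $a$-th part. When $G$ is simple, the highest root involves all simple roots. If two parts were nonempty, we would get $\sum\dim S_a>\dim G/Q$. So either $k=0$, or $k=1$ and $S_0$ is a point.\hfill$\Box$

\section*{Remark}

The \'etale cover in Theorem \ref{general} cannot be omitted when $S$ has an abelian factor. For an elliptic curve $E$, the map $E\times E\to\Sym^2E$ is a ramified double cover of a ruled surface which is not a product. Our proof uses characteristic zero and projectivity. It makes no assertion about positive characteristic or about non-algebraic complex tori.

\end{document}
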